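# The Muon Magnetic Moment at Two Loops in the Large-μ Limit of Supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** For heavy Higgsinos the supersymmetric contribution to the muon magnetic moment is dominated by the bino–smuon loop. We compute the complete two-loop correction to this loop, at leading power in $v/M_{\rm SUSY}$ and for arbitrary smuon, bino and wino masses. It includes the $W$, $Z$, Higgs and quartic-coupling diagrams that have so far been covered only by an error estimate. The result is a sum of convergent integrals of elementary functions, which become rational numbers for equal masses. For a common mass $M=1$ TeV, the classes missing from the standard prediction give a correction of $(1.2-1.4\,T^2/M^2)\%$, where $T$ is the smuon–Higgs trilinear coupling. If the muon mass is generated by the same loop, the complete next-to-leading-order correction to $a_\mu=m_\mu^2/3M^2$ is $-10.2\%$.

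## 1 Introduction

The anomalous magnetic moment of the muon is now measured with an uncertainty of $1.45\times10^{-10}$. Its deviation from the Standard Model (SM) prediction is [2]

$$\Delta a_\mu=3.8\,(6.3)\times10^{-10},\tag{1}$$

which limits new contributions to $16.5\times10^{-10}$ at the $2\sigma$ level. The prediction of the minimal supersymmetric SM (MSSM) is less precise than the measurement, because one class of two-loop diagrams is incompletely known.

In this paper we complete that class for large Higgsino mass $\mu$. Section 2 contains the calculation, with the main result in (28). Section 3 evaluates it for equal masses, and section 4 applies it to a radiatively generated muon mass. We first describe earlier work, the framework and the method.

### 1.1 Status of the supersymmetric prediction

Stöckinger's review [1] combines the one-loop result with the two-loop corrections to SM diagrams [3] and the leading QED logarithm [4]. It attributes most of the theory error to the two-loop corrections to supersymmetric one-loop diagrams.

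Three parts of these corrections have since been obtained: the photonic diagrams [5], the $\tan^2\beta$ terms [6] and the fermion/sfermion loops [7]. They enter the standard prediction of GM2Calc, which assigns an error of $2.3\times10^{-10}$ to the rest [8]. Diagrams with two gauginos and two sleptons were studied in [9]. To our knowledge, the two-loop result has not been completed for any of the supersymmetric one-loop diagrams.

Large $\mu$ is a natural place to start. The bino–smuon diagram grows linearly with $\mu$, gives the largest values in the parameter scan of [1], and determines the upper smuon mass limits of [10, 11]. We use the effective theory of [11], extended by the wino. The only two-loop dipole diagrams included in [11] are the photonic ones.

### 1.2 The MSSM with heavy Higgsinos

Let $\mu$ and $M_A$ be much larger than the smuon and gaugino masses, which are of order $M\gg v$. We assume real parameters and no flavour mixing. Below the heavy scale, the Euclidean Lagrangian contains

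$$\begin{aligned}\mathcal L\supset{}&\Big[g_L\bar\ell\phi_LP_R\tilde B+\tfrac{\tilde g}{\sqrt2}\bar\ell\tau^a\phi_LP_R\tilde W^a+g_R\bar e\phi_RP_L\tilde B+T\phi_L^\dagger H\phi_R+{\rm h.c.}\Big]\\&+\lambda_1|H|^2|\phi_L|^2+\lambda_2|H^\dagger\phi_L|^2+\lambda_R|H|^2|\phi_R|^2 .\end{aligned}\tag{2}$$

Here $\ell,e$ are the muon doublet and singlet, $\phi_{L,R}$ are their partners, and $\langle H^0\rangle=v\approx174$ GeV. With $\lambda_L=\lambda_1+2\lambda_2$, the tree-level values are

$$\begin{gathered}g_L=-g_1/\sqrt2,\quad g_R=\sqrt2g_1,\quad\tilde g=g_2,\quad T=y_\mu(A_\mu\cos\beta-\mu\sin\beta),\\ \lambda_L+\lambda_R=-\tfrac14(3g_2^2+g_1^2)\cos2\beta .\end{gathered}\tag{3}$$

Other sfermions may be kept or integrated out. A chiral multiplet that is kept has $n_f$ components and bino coupling $g_f$. A left–right pair has colour factor $N_f$, trilinear coupling $T_f$ and quartic coupling $\eta_f(\phi_L^\dagger\phi_R)(\tilde f_R^\dagger\tilde f_L)+{\rm h.c.}$ Sums over $f$ include the smuons, for which $\eta_f$ is the coefficient of $|\phi_L|^2|\phi_R|^2$.

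The inputs are:

- the $\overline{\rm MS}$ couplings of (2) at a scale $Q$;
- $v_F=(2\sqrt2G_F)^{-1/2}$;
- the squared pole masses $x$, $y$ and $z=M_1^2$ of $\phi_L$, $\phi_R$ and $\tilde B$ in the limit $v\to0$.

At two loops we drop terms of relative order $v^2/M^2$, $M^2/\mu^2$ and $M^2/M_A^2$, and all SM Yukawa couplings except that of the top quark. The muon chirality is then flipped only by trilinear couplings.

### 1.3 The magnetic moment from the muon self energy

We work in a constant electromagnetic field, with $[P_\alpha,P_\beta]=iF_{\alpha\beta}$ and the muon charge absorbed in $F$. Let $\hat p=\gamma\cdot p$ and $\mathcal F=\frac i2\gamma_\alpha\gamma_\beta F_{\alpha\beta}$, so that $\hat P^2=P^2+\mathcal F$. To first order in $F$, operators are represented by their Weyl symbols:

$$\begin{gathered}f(P)g(P)\to fg+\tfrac i2F_{\alpha\beta}\,\partial_\alpha f\,\partial_\beta g,\\ \hat P^{-1}\to\frac{\hat p}{p^2}-\frac{\{\hat p,\mathcal F\}}{2p^4},\qquad D^W_{\alpha\beta}\to\frac{\delta_{\alpha\beta}}{p^2+M_W^2}-\frac{2iF_{\alpha\beta}}{(p^2+M_W^2)^2}.\end{gathered}\tag{4}$$

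The chirality-flipping self energy has the form $\sigma+\sigma'P^2+\tau\mathcal F$. On shell, $P^2\to-\mathcal F$. Squaring the Dirac equation then gives

$$\delta m_\mu=\sigma,\qquad a_\mu=2m_\mu c,\qquad c=\tau-\sigma'.\tag{5}$$

We use $d=4-2\epsilon$ dimensions and an anticommuting $\gamma_5$; no trace is sensitive to this choice. Inside vacuum integrals we can replace

$$\begin{aligned}\tfrac i2F_{\alpha\beta}\gamma_\alpha a_\beta\hat b&\to\frac{a\cdot b}{d}\,\mathcal F,\\ \tfrac i2F_{\alpha\beta}a_\alpha b_\beta\hat k\hat q&\to\frac{(a\cdot k)(b\cdot q)-(a\cdot q)(b\cdot k)}{d(d-1)}\,\mathcal F.\end{aligned}\tag{6}$$

We choose the background-field Feynman gauge [12], in which gauge and Goldstone bosons do not mix. The large mass expansion [13] separates a hard region, where all SM fields are massless, from a soft region at the weak scale and below.

## 2 Analytic results

### 2.1 Which diagrams contribute?

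Without a Yukawa coupling, the right-handed muon can turn into a left-handed one only through its coupling to the bino. The bino has no gauge interactions. The open fermion line of a two-loop diagram has at most four vertices, which leaves four hard classes:

- (a) a one-loop insertion in the slepton line, the bino line or an external leg;
- (b) a gauge boson connecting a muon and a slepton;
- (c) a gauge boson connecting the two muons;
- (d) two crossed slepton lines, with two gauginos and an antimuon on the fermion line.

In our gauge no gauge boson attaches to the Higgs background at first order in $v$. Every diagram either factorizes or contains a massless subloop line. This is why the calculation can be done analytically.

### 2.2 One-loop contribution

We normalize $\int_k$ such that $\int_kf=\int_0^\infty t\,dt\,f$ in four dimensions, where $t=k^2$. Primes on propagators denote derivatives with respect to their squared momentum. Define

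$$G_x=\frac1{t+x},\qquad D=G_xG_y,\qquad S=G_z .$$

The one-loop self energy is $\int_kS(k)D(P+k)$ times $g_Lg_RM_1Tv/16\pi^2$. We omit this factor from now on, as well as a further $1/16\pi^2$ at two loops. By (5), the dipole coefficient is $c_0=\mathcal C[D,S]=\langle1\rangle$, where

$$\mathcal C[D,S]=-\frac1{2d}\int_kD\,\Box S\to\frac12\int_0^\infty t^2D'S'dt,\qquad\langle\varphi\rangle=z\int_0^\infty tS^3D\,\varphi\,dt.\tag{7}$$

In a general electroweak background we expand $G_x(P_L+k)HG_y(P_R+k)$ to second order. The Higgs field equation gives $2P_LHP_R=P_L^2H+HP_R^2$, where $P_{L,R}$ now denote the covariant momenta of $\ell$ and $e$. The result is the operator $\bar\ell(c_L\mathcal F_L+c_R\mathcal F_R)He$, with

$$c_L=\frac2d\int_ktG_x'G_yS',\qquad c_R=\frac2d\int_ktG_xG_y'S',\qquad c_0=c_L+c_R.\tag{8}$$

The subloops below require three integrals:

$$\int_q\frac{G_x(k+q)}{q^2}=\frac1\epsilon+j_x,\qquad\int_q\frac{G_x(k+q)}{q^4}=G_x\Big(h_x-\frac1\epsilon\Big),\qquad\int_qG_x=A_x-\frac x\epsilon,$$

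with $A_x=x\ln(x/Q^2)-x$ and

$$\begin{aligned}j_x&=2-\ln\frac x{Q^2}-\Big(1+\frac xt\Big)\ln\Big(1+\frac tx\Big),\\ h_x&=\ln\frac x{Q^2}+\Big(1-\frac xt\Big)\ln\Big(1+\frac tx\Big).\end{aligned}\tag{9}$$

These satisfy $j_x+2tj_x'=-h_x$ and $tj_x''+2j_x'=-G_x$. We write $\varphi_{xy}=(\varphi_x-\varphi_y)/(y-x)$ for divided differences, so that $D=G_{xy}$. On-shell subtractions are written $\{\varphi\}_x=\varphi(t)-{\rm Re}\,\varphi(-x)$.

The gauge factors are

$$C_L=\tfrac14(3g_2^2+g_1^2),\qquad C_R=g_1^2,\qquad C_{LR}=\tfrac12g_1^2 .$$

Gaugino exchange is summed over three triples of coupling, squared slepton mass and gaugino mass:

$$(\gamma_i,x_i,m_i)=(g_L^2,x,M_1),\quad(\tfrac32\tilde g^2,x,M_2),\quad(g_R^2,y,M_1).$$

We set $z_i=m_i^2$ and $\gamma_\Sigma=\sum_i\gamma_i$.

### 2.3 Two-loop contributions

#### 2.3.1 Insertions

No Lorentz scalar linear in $F$ can be formed from one momentum. The slepton propagator therefore has no term linear in $F$. The same holds for the chirality-flipping bino propagator, which Fermi statistics forces to be a Lorentz scalar. Class (a) is thus obtained by changing $D$ and $S$ in (7).

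Gauge-boson exchange on a slepton line involves the finite part of $\int_q(2k+q)^2G_x(k+q)/q^2$, which is $\pi_x=2(t-x)j_x-A_x$. Up to constants, the self energies are

$$\begin{aligned}\Pi_L&=-C_L\pi_x-T^2j_y+\textstyle\sum_{i=1,2}\gamma_i(t+z_i)j_{z_i},\\ \Pi_R&=-C_R\pi_y-2T^2j_x+\gamma_3(t+z)j_z .\end{aligned}\tag{10}$$

They change $D$ by $-D(G_x\{\Pi_L\}_x+G_y\{\Pi_R\}_y)$. From (9), $G_x\{\pi_x\}_x=4-2h_x$.

The trilinear vertex receives the relative correction $C_{LR}\pi_{xy}-\lambda_Lj_x-\lambda_Rj_y$, plus a constant from $\eta_f$. There is no vertex correction of order $T^3$, since it would need an $\langle HH\rangle$ propagator.

The bino self energy is $i\hat k\,b(t)$, with

$$b(t)=\frac1{2t}\sum_fn_fg_f^2\big[(t+m_{\tilde f}^2)j_{m_{\tilde f}^2}+A_{m_{\tilde f}^2}\big].$$

Let $b_0={\rm Re}\,b(-z)$. The Lagrangian bino mass is $M_1(1+b_0)$, so

$$\delta S=b_0S-2S^2(tb+zb_0).\tag{11}$$

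We add the heavy-particle corrections to the muon and Higgs field normalizations and obtain

$$\begin{aligned}c_a={}&\Big\langle C_L(4-2h_x)+C_R(4-2h_y)+C_{LR}\pi_{xy}-\lambda_Lj_x-\lambda_Rj_y\Big\rangle\\&+\Big\langle T^2G_x\{j_y\}_x+2T^2G_y\{j_x\}_y-\sum_i\gamma_iG_{x_i}\{(t+z_i)j_{z_i}\}_{x_i}\Big\rangle+\mathcal C[D,\delta S]\\&+c_0\int_0^1d\xi\bigg[\frac\xi2\sum_i\gamma_i\ln\frac{\xi x_i+(1-\xi)z_i}{Q^2}+\sum_fN_f\Big(\frac{\eta_fT_f}T\ln\frac{\rho_f}{Q^2}-\frac{\xi(1-\xi)T_f^2}{2\rho_f}\Big)\bigg],\end{aligned}\tag{12}$$

where $\rho_f=\xi m_{\tilde f_L}^2+(1-\xi)m_{\tilde f_R}^2$.

#### 2.3.2 Gauge bosons attached to the muon

For a neutral gauge boson emitted by the left-handed muon, class (b) reads

$$\int_{k,q}\frac{S(k)}{q^2}\,\gamma_\alpha(\hat P+\hat q)^{-1}f(P+k+q)\,(2P+2k+q)_\alpha\,g(P+k).\tag{13}$$

Here $(f,g)=(G_x,D)$ with factor $C_L$, or $(f,g)=(D,G_y)$ with factor $C_{LR}$. The mirror diagrams follow from $L\leftrightarrow R$.

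Let $w=2k+q$ and $\Gamma=k^2q^2-(k\cdot q)^2$. For $\sigma'$ we route the external momentum along the fermion line. For $\tau$ we apply (4) and (6) and integrate by parts in $k$. With $f=f(k+q)$, this gives

$$\begin{aligned}d\,\sigma'&=\int_{k,q}fg\Big[(2-d)S\frac{w\cdot q}{q^6}-2S'\frac{w\cdot k}{q^4}+4S'\frac{(w\cdot q)(k\cdot q)}{q^6}+\frac{\Box S}2\frac{w\cdot q}{q^4}\Big],\\ d\,\tau&=\int_{k,q}f\Big[(2-d)gS\frac{w\cdot q}{q^6}+2gS'\frac{w\cdot k}{q^4}-\frac{8gS'\,\Gamma}{(d-1)q^6}+4(gS)'\frac{k\cdot q}{q^4}\Big].\end{aligned}\tag{14}$$

The most singular terms cancel in the difference:

$$\tau-\sigma'=\int_{k,q}f\Big[\frac{8(d-2)}{d(d-1)}gS'\frac\Gamma{q^6}+\frac4d(gS)'\frac{k\cdot q}{q^4}-\frac{g\,\Box S}{2d}\frac{w\cdot q}{q^4}\Big].\tag{15}$$

Set $j=\int_qf/q^2$ and $J=\int_qf/q^4$. Writing the numerators as derivatives of $1/q^2$ and $1/q^4$, we find

$$\int_qf\frac{k\cdot q}{q^4}=tj',\qquad\int_qf\frac{k\cdot q}{q^6}=\frac t2J',\qquad\int_qf\frac\Gamma{q^6}=\frac t4(3J+2f+3j').\tag{16}$$

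The first term of (15) becomes $tgS'(J+j'+f/2)$. Its infrared pole is $-\epsilon^{-1}\int_ktfgS'$, which by (8) equals $(2/\epsilon-1)$ times the $d$-dimensional $c_L$ or $c_R$. The part $2/\epsilon$ cancels against the soft region. The remainder changes $f/2$ into $f$. The ultraviolet pole of the last term is removed by the coupling counterterm.

For $f=G_x$ the finite result is

$$V_x[g]=\int_0^\infty dt\,\Big\{t^2gS'\big[G_x(h_x+1)+j_x'\big]+t^2(gS)'j_x'-z\,t\,gS^3h_x\Big\}.\tag{17}$$

For $f=D$ it is $V_{xy}[g]$, taken at fixed $g$.

For $W$ exchange, the internal lepton and $f$ are neutral and the $W$ carries the charge. This leaves $\sigma'$ unchanged, while (4) gives

$$d\,\tau_W=\int_{k,q}fS\Big[-4g\frac{w\cdot q}{q^6}-\frac{2g}{q^4}-\frac{8g'\,\Gamma}{(d-1)q^6}+2g'\frac{k\cdot q}{q^4}\Big].\tag{18}$$

We subtract (14), insert (16) and integrate $J'$ by parts:

$$\begin{aligned}d(\tau_W-\tau)=\int_k\Big\{&J\Big[-\tfrac12(d-4)^2gS+\big(2-d+\tfrac6{d-1}\big)tgS'+\big(6-d-\tfrac6{d-1}\big)tg'S\Big]\\&+t\big(\tfrac43f+2j'\big)(gS'-g'S)-tj'(6gS'+2g'S)\Big\}.\end{aligned}$$

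The coefficient of $J$ is $\frac23\epsilon\,t(5gS'+g'S)+O(\epsilon^2)$, and $J=-f/\epsilon+O(1)$. Hence $\tau_W-\tau=-\int_kt(gS)'(j'+f/2)$. The $W^\pm$ part of $C_L$ is $g_2^2/2$, so class (b) sums to

$$\begin{aligned}c_b={}&C_LV_x[D]+C_RV_y[D]+C_{LR}\big(V_{xy}[G_x]+V_{xy}[G_y]\big)\\&-\frac{g_2^2}2\int_0^\infty t^2(DS)'\big(j_x'+\tfrac12G_x\big)dt.\end{aligned}\tag{19}$$

Class (c) is $C_{LR}\int_qq^{-2}\gamma_\alpha\hat K^{-1}\Sigma_1(K^2)\hat K^{-1}\gamma_\alpha$, where $K=P+q$ and $\Sigma_1$ is the one-loop self energy. Because $\gamma_\alpha\mathcal F\gamma_\alpha=(d-4)\mathcal F$, its $\mathcal F$ terms are $(d-4)$ times a finite integral and $(d-4)^2$ times a simple pole. Both vanish. The coefficient of $P^2$ is $2\epsilon\int_q\Sigma_1/q^6=-2\Sigma_1'(0)$, and therefore

$$c_c=-2C_{LR}\,c_0.\tag{20}$$

#### 2.3.3 Crossed gaugino diagrams

In class (d), one slepton line is $D$ and the other is $G=G_{x_i}$. One gaugino supplies the mass factor $m_i$ and has propagator $S_i=G_{z_i}$. The other is a bino and supplies a momentum factor. The diagram equals $\gamma_im_i/M_1$ times

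$$-\int_{k,l}S(k)S_i(l)\;G(P+l)\,\Big[\frac{\hat q}{q^2}+\frac{\{\hat q,\mathcal F\}}{2q^4}\Big]_{q=P+k+l}\hat k\;D(P+k).\tag{21}$$

The sign of $\mathcal F$ is opposite to that in (4) because the middle fermion is an antimuon. The integral is finite, so we set $d=4$.

Now let $q=k+l$ and $s=l^2$. The functions $S,D$ depend on $t$, and $S_i,G$ depend on $s$. For $\sigma'$ we route the external momentum through $S$ and $G$. We obtain

$$\begin{aligned}\sigma'&=-\frac18\int_{k,l}\frac{DS_i}{q^2}\Big\{k\cdot q\,\big[(4tS''+12S')G+S\,\Box G-8\,k\cdot l\,S'G'\big]-4\,l\cdot q\,SG'\Big\},\\ \tau&=-\int_{k,l}SS_i\Big\{GD\frac{k\cdot q}{2q^4}-G'D\Big[\frac{k\cdot l}{2q^2}+\frac\Gamma{3q^4}\Big]+G'D'\frac\Gamma{3q^2}+GD'\Big[\frac t{2q^2}-\frac\Gamma{3q^4}\Big]\Big\}.\end{aligned}\tag{22}$$

Let $t_>$ and $t_<$ be the larger and smaller of $s$ and $t$, and let $r=t_</t_>$. The Chebyshev expansion of $1/q^2$ gives the angular averages

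$$\frac1{q^2}\to\frac1{t_>},\quad\frac{k\cdot l}{q^2}\to-\frac r2,\quad\frac\Gamma{q^2}\to\frac{t_<(3-r)}4,\quad\frac\Gamma{q^4}\to\frac{3r}4,\quad\frac{k\cdot q}{q^4}\to\frac{\theta(t-s)}t .$$

The $G'D$ term of $\tau$ averages to zero. Integrating $D'$ by parts, we arrive at

$$c_d=\sum_i\gamma_i\frac{m_i}{M_1}X_i,\qquad X_i=\int_0^\infty dt\,D(t)\int_0^\infty s\,ds\,S_i(s)\,\kappa(t,s),\tag{23}$$

where $U=\frac12(tS''+4S')G-x_iSG^3$ and

$$\kappa=\begin{cases}(t-\frac s2)\,U+\frac16s(3t-2s)S'G',&s<t,\\[2pt] \big(3t^2U+t^3S'G'+3tSG\big)/6s,&s>t.\end{cases}\tag{24}$$

#### 2.3.4 The weak scale and below

The soft region consists of SM loops around the operator (8). The other chirality-flipping operators generated at one loop are $|H|^2\bar\ell He$ and scalar four-fermion operators. They do not contribute at this order.

Write $L_a=\ln(M_a^2/Q^2)$ for a particle $a$ of mass $M_a$, and define

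$$I=\int_q\frac1{q^2(q^2+M_V^2)}=\frac1\epsilon+1-L_V .$$

The muon couplings $(e_L,e_R)$ are $\frac e{s_Wc_W}(s_W^2-\frac12,\,s_W^2)$ for $V=Z$ and $(g_2/\sqrt2,\,0)$ for $V=W$.

A $Z$ boson connecting the operator to the left-handed muon gives $e_L(e_Lc_L+e_Rc_R)$ times

$$-\int_q\frac{\gamma_\beta(\hat P+\hat q)^{-1}\,\frac12[\hat q,\gamma_\beta]}{q^2+M_V^2}.$$

By (4), $\sigma'=(d-2)(d-1)I/d$ and $\tau=(d-2)(d-5)I/d$. Thus

$$\tau-\sigma'=-\frac{4(d-2)}dI=-\frac2\epsilon+2L_V-1 .\tag{25}$$

The pole cancels the infrared pole found below (16).

For the $W$, $\sigma'$ is the same and $\tau=(d-2)(3d-5)I/d$. The commutator term in $\mathcal F_L$ adds $-2(d-2)I$. The total is again (25).

Exchange between the two muons is proportional to $(d-4)^2I$ and vanishes. The muon field normalizations contribute $\frac14(2L_V+1)(e_L^2+e_R^2)c_0$.

Two published results complete the calculation. The QED matrix element of the dipole operator has the relative correction $e^2(5L_\mu-2)/16\pi^2$, see equation (3.2) of [14]. The one-loop muon decay amplitude [15] fixes the tadpole-free Feynman-gauge vacuum expectation value as $v^2=v_F^2+R/32\pi^2$, with

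$$\begin{aligned}R={}&m_t^2(6L_t-3)-\tfrac12M_h^2+M_W^2(7-8L_W)+M_Z^2(\tfrac72-4L_Z)\\&+\frac{3M_W^2M_Z^2}{M_Z^2-M_W^2}\ln\frac{M_Z^2}{M_W^2}-\frac{3M_W^2M_h^2}{M_h^2-M_W^2}\ln\frac{M_h^2}{M_W^2}.\end{aligned}\tag{26}$$

The one-loop tadpole is the same in the conventional and background-field Feynman gauges, so (26) applies here. Altogether,

$$\begin{aligned}c_s={}&\sum_{V=W,Z}\Big[(2L_V-1)(e_L+e_R)(e_Lc_L+e_Rc_R)+\tfrac14(2L_V+1)(e_L^2+e_R^2)c_0\Big]\\&+\Big[e^2(5L_\mu-2)+\frac R{4v_F^2}\Big]c_0.\end{aligned}\tag{27}$$

### 2.4 Summary and checks

In the limit of section 1.2, the supersymmetric contribution through two loops is

$$\boxed{a_\mu^{\rm SUSY}=a_\mu^{\rm 1L}+\frac{2m_\mu\,g_Lg_RM_1Tv_F}{(16\pi^2)^2}\,\big(c_a+c_b+c_c+c_d+c_s\big)}\tag{28}$$

with the five terms given in (12), (19), (20), (23) and (27). Here $a_\mu^{\rm 1L}$ is the one-loop result [1], evaluated with the physical muon mass, the inputs of section 1.2 and the smuon mixing $Tv_F$. Its leading term is $2m_\mu g_Lg_RM_1Tv_Fc_0/16\pi^2$.

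We have made three checks.

*Scale independence.* The couplings run as

$$\begin{aligned}16\pi^2\frac{d\ln(g_Lg_RT)}{d\ln Q^2}={}&-\tfrac92(C_L+C_R)+3C_{LR}+\tfrac54\gamma_\Sigma+\tfrac12\sum_fn_fg_f^2\\&+\tfrac32y_t^2+\lambda_L+\lambda_R+\sum_fN_f\eta_f\frac{T_f}T .\end{aligned}$$

Since $dj_x/d\ln Q^2=-dh_x/d\ln Q^2=1$, the explicit $Q$ dependence of (28) cancels this term by term, for arbitrary masses.

*Electroweak logarithms.* The logarithms in (27) correspond to

$$16\pi^2\frac{dc_0}{d\ln Q}=\tfrac14(3g_2^2+13g_1^2)c_L+\tfrac14(25g_1^2-9g_2^2)c_R+3y_t^2c_0 .$$

This agrees with the known anomalous dimensions of the dipole operators [16].

*Photonic corrections.* Take a single smuon, $D\to G_x$, with $x=Q^2=1$, and keep only the photon. To reach the scheme of [5] we must add $(3L_\mu-4)c_0$. In units of $e^2$ our result becomes

$$8L_\mu c_0+\langle4-2h_x\rangle+2V_x[G_x]-8c_0 .$$

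Equation (36) of [5] gives $8L_\mu c_0-\frac89F_4^N(z)$, with $F_4^N(1)=1$ and $F_4^N(0)=\frac{27}4-\frac34\pi^2$.

- At $z=1$ our non-logarithmic terms are $\frac{11}{18}-\frac16-\frac43=-\frac89$.
- At $z=0$ they are $3+(\frac23\pi^2-5)-4=\frac23\pi^2-6$.

Both values agree with [5]. A further comparison, with two smuons, is given below.

## 3 Numerical behaviour

### 3.1 Equal masses

Let all light superpartners have mass $M$, with $M_1=M_2$ and $Q=M$. Use units $M=1$, and put $u=1/(1+t)$ and $L=\ln(1+t)$. Then $c_0=2c_L=2c_R=\frac1{12}$. All integrals follow from

$$\int_0^\infty t^au^n\,\{1,\;L\}\,dt=B(a+1,n-a-1)\,\{1,\;\psi(n)-\psi(n-a-1)\}.$$

For class (a) we need $\langle L\rangle=\frac7{12}c_0$, $\langle L/t\rangle=\frac34c_0$, $\pi_{xy}=4-4L/t$ and $\delta S=S(\frac12-j)\sum_fn_fg_f^2$. The other integrals are

$$\begin{aligned}\mathcal C[D,-Sj]&=\int t(t-2)u^5j\,dt=-\tfrac1{12},\\ V_x[D]&=\int\big[4tu^4-t^2u^5-(3+t)u^4L\big]dt=\tfrac19,\\ V_{xy}[G]&=\int\big[(t^2+2t)u^5-3tu^4+(3u^3-u^4-2t^2u^5)L\big]dt=\tfrac5{24},\\ -\int t^2(DS)'(j'+\tfrac12G)\,dt&=3\int u^4\big(L-t+\tfrac12t^2u\big)dt=-\tfrac1{24},\\ X_i&=-\tfrac{67}{720}+\tfrac{17}{720}=-\tfrac5{72}.\end{aligned}$$

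The two terms of $X_i$ come from $s<t$ and $s>t$. Table 1 collects the results; its last column is derived in section 4.

**Table 1.** Hard two-loop corrections for equal masses, relative to one loop and in units of $1/16\pi^2$.

| Diagrams | Factor | Dipole | Mass |
|---|---|---|---|
| (a) slepton self energy, gauge | $C_L+C_R$ | 13/3 | 2 |
| (a) trilinear vertex, gauge | $C_{LR}$ | 1 | 2 |
| (b) $f=G$ | $C_L+C_R$ | 4/3 | −1 |
| (b) $f=D$ | $C_{LR}$ | 5 | 0 |
| (b) additional $W$ term | $g_2^2$ | −1/4 | 0 |
| (c) | $C_{LR}$ | −2 | 6 |
| (a) slepton self energy, gaugino | $\gamma_\Sigma$ | −2/3 | 0 |
| (d) | $\gamma_\Sigma$ | −5/6 | −1 |
| (a) bino self energy | $\sum n_fg_f^2$ | −1/2 | 1/2 |
| (a) quartic couplings | $\lambda_L+\lambda_R$ | −2/3 | 0 |
| (a) Higgs exchange | $T^2/M^2$ | −9/4 | −3/2 |
| (a) Higgs normalization | $\sum N_fT_f^2/M^2$ | −1/12 | −1/12 |

For the photon alone, the gauge entries sum to $46/3$. Converting the smuon mixing and the muon mass to the on-shell scheme subtracts $4$ and $6$, which leaves $16/3$. Differentiating the result of [5] with respect to $x$ gives $16-32/3$, in agreement.

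Summing the table, we find for the chirally enhanced contribution

$$a_\mu=\frac{m_\mu g_Lg_RTv_F}{96\pi^2M^3}\Big[1+\frac{K+c_s/c_0}{16\pi^2}\Big],\tag{29}$$

$$K=4g_2^2+\frac{109}{12}g_1^2-\frac32\gamma_\Sigma-\frac12\sum_fn_fg_f^2-\frac23(\lambda_L+\lambda_R)-\frac{27T^2+\sum_fN_fT_f^2}{12M^2}.$$

### 3.2 Size of the corrections

We keep only the smuon multiplets, the bino and the wino, and use (3) at large $\tan\beta$. The inputs are $v_F=174.1$, $M_W=80.37$, $M_Z=91.19$, $M_h=125.2$ and $m_t=163$ GeV. They give $g_2^2=0.426$ and $g_1^2=0.122$ at tree level.

The $W$ and $Z$ terms, including the bosonic part of $R$, add up to $[1.75+0.345\ln(M^2/M_W^2)]/16\pi^2$. Table 2 shows all contributions.

**Table 2.** Two-loop corrections in per cent, with $\theta=T^2/M^2$. The last four rows are the classes absent from [8].

| Contribution | $M=0.5$ TeV | 1 TeV | 2 TeV |
|---|---|---|---|
| photon | −4.3 | −4.7 | −5.1 |
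| fermion and sfermion loops | −2.4 − 0.05θ | −3.6 − 0.05θ | −4.7 − 0.05θ |
| $W$, $Z$ | +1.9 | +2.2 | +2.5 |
| gaugino exchange | −0.9 | −0.9 | −0.9 |
| quartic couplings | −0.15 | −0.15 | −0.15 |
| Higgs exchange | −1.4θ | −1.4θ | −1.4θ |

The entries depend on the scheme. In particular, the photonic correction is smaller than in [5] because $T$ is defined at the scale $M$ and is not tied to the muon pole mass.

Higgs exchange is the only sizeable correction that grows like a power of $\mu\tan\beta$. It outweighs the other three added classes for $|T|\gtrsim M$. For $|T|\le1.5M$, the last four rows sum to between $-2.4\%$ and $+1.5\%$. For a contribution allowed by (1), this is at most $0.4\times10^{-10}$, well below the error of $2.3\times10^{-10}$ assigned so far.

## 4 Impact on radiative muon mass generation

The muon mass may come entirely from the bino–smuon loop [17], as happens for $\tan\beta\to\infty$ [18]. The unknown couplings then cancel between $a_\mu$ and $m_\mu$. For equal masses, $\sigma_0=1/2M^2$ and $c_0=1/12M^4$ give the known relation $a_\mu=m_\mu^2/3M^2$.

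The correction to this relation requires the two-loop value of $\sigma$. For class (a) we replace $\langle\varphi\rangle$ by $\int tSD\varphi\,dt$. The other classes follow from the expressions above at $P=F=0$:

$$\sigma_b=\int_kgS\,(j+2tj'),\qquad\sigma_c=2\sigma_0+4\int_kDS\,h_z,\qquad\sigma_d=-\int_{k,l}SS_iGD\,\frac{k\cdot q}{q^2}.$$

Here $\sigma_c$ is the finite part of $d\int_q\Sigma_1/q^4$. For $M=1$ we have $\int tu^3L\,dt=\frac34$, $\int u^3L\,dt=\frac14$ and $\sigma_d=-\frac13-\frac16$. These values give the last column of table 1.

In the soft region, $Z$ exchange between the muons gives $e_Le_R\,dI\to e_Le_R(2-4L_Z)$. The QED pole-mass relation gives $e^2(4-3L_\mu)$. The field normalizations and $R$ cancel in the ratio of $a_\mu$ and $m_\mu$.

The one-loop terms without chiral enhancement [1] are now of the same order as the two-loop terms. They add $\frac18\tilde g^2-\frac14(g_L^2+g_R^2)$. For the spectrum of section 3.2 we obtain

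$$a_\mu^{\rm SUSY}=\frac{m_\mu^2}{3M^2}\Big(1+\frac\delta{16\pi^2}\Big),\tag{30}$$

$$\delta=e^2(8L_\mu-6)+\sum_{V=W,Z}\big(L_V-\tfrac12\big)(e_L^2+e_R^2+6e_Le_R)+\frac{17}8g_2^2-\frac{29}{24}g_1^2-\frac{3T^2}{4M^2}.$$

The couplings enter only in the correction, so their tree-level values suffice. The muon mass fixes $|T|/M=32\pi^2m_\mu/(g_1^2v_F)=1.57$. Thus (30) depends on no supersymmetric parameter other than $M$.

At $M=1$ TeV the correction is $-10.2\%$, of which the leading QED logarithm supplies $-8.8\%$. It lowers $a_\mu^{\rm SUSY}$ from $37.2\times10^{-10}$ to $33.4\times10^{-10}$. The $2\sigma$ limit from (1) becomes $M>1.42$ TeV, compared with $1.50$ TeV at leading order. Vacuum stability restricts $|T|/M$ separately [10, 11] and is not examined here.

## 5 Concluding remarks

Equation (28) gives the complete two-loop contribution to $a_\mu$ in the heavy-Higgsino limit of the MSSM, at leading power and for arbitrary smuon and gaugino masses. In this limit it replaces the error estimate of [1, 8] for the missing diagrams by their calculated value. For equal masses they amount to a few per cent or less.

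The result has three limitations. It is expressed through the couplings of (2), whose one-loop matching to a specific heavy spectrum must be supplied separately, except in (30). Power corrections to the two-loop terms and three-loop effects are not included. Finally, it does not cover light Higgsinos, for which the error estimate of [8] still applies and the chargino–sneutrino diagram remains to be completed.

## References

[1] D. Stöckinger, *The muon magnetic moment and supersymmetry*, hep-ph/0609168.

[2] P. Athron, K. Möhling, D. Stöckinger and H. Stöckinger-Kim, arXiv:2507.09289.

[3] S. Heinemeyer, D. Stöckinger and G. Weiglein, hep-ph/0312264 and hep-ph/0405255.

[4] G. Degrassi and G. F. Giudice, hep-ph/9803384.

[5] P. von Weitershausen, M. Schäfer, H. Stöckinger-Kim and D. Stöckinger, arXiv:1003.5820.

[6] S. Marchetti, S. Mertens, U. Nierste and D. Stöckinger, arXiv:0808.1530.

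[7] H. Fargnoli, C. Gnendiger, S. Paßehr, D. Stöckinger and H. Stöckinger-Kim, arXiv:1311.1775.

[8] P. Athron et al., arXiv:1510.08071.

[9] T.-F. Feng, X.-Q. Li, L. Lin, J. Maalampi and H.-S. Song, hep-ph/0604171.

[10] M. Endo, K. Hamaguchi, T. Kitahara and T. Yoshinaga, arXiv:1309.3065.

[11] S. Chigusa, T. Moroi and Y. Shoji, arXiv:2306.16596.

[12] A. Denner, G. Weiglein and S. Dittmaier, hep-ph/9410338.

[13] V. A. Smirnov, *Applied Asymptotic Expansions in Momenta and Masses* (Springer, 2002).

[14] J. Aebischer, W. Dekens, E. E. Jenkins, A. V. Manohar, D. Sengupta and P. Stoffer, arXiv:2102.08954. For the general weak-scale matching see W. Dekens and P. Stoffer, arXiv:1908.05295.

[15] A. Sirlin, Phys. Rev. D 22 (1980) 971; A. Denner, Fortsch. Phys. 41 (1993) 307.

[16] R. Alonso, E. E. Jenkins, A. V. Manohar and M. Trott, arXiv:1312.2014.

[17] F. Borzumati, G. R. Farrar, N. Polonsky and S. Thomas, hep-ph/9902443.

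[18] M. Bach, J.-h. Park, D. Stöckinger and H. Stöckinger-Kim, arXiv:1504.05500.
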